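\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}

\title[The Bertini theorem for log canonical threefolds]
{A short proof of the Bertini theorem for log canonical threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sato's theorem that general hyperplane sections of log canonical (resp.~klt) quasi-projective threefolds are log canonical (resp.~klt) over an algebraically closed field of characteristic $p>3$.
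The classification of log canonical surface singularities, on which the original proof rests, is replaced by one inequality that comes from the adjunction formula.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, log canonical and klt singularities are inherited by general hyperplane sections.
Following Reid \cite{Rei}, one pulls the hyperplane back to a log resolution, observes that the pullback is smooth and transversal to the exceptional divisor, and applies adjunction.
In characteristic $p>0$ the transversality can fail, because a stratum of the exceptional divisor may be inseparable over its image.

For threefolds, Sato and Takagi \cite{ST} settled the klt case for $p>5$ by means of $F$-singularities.
Sato \cite{Sat} then obtained the following theorem, of which we give a simpler proof.

\begin{thmA}[Theorem \ref{bertini}]
Let $k$ be an algebraically closed field of characteristic $p>3$.
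A general hyperplane section of a log canonical (resp.~klt) normal quasi-projective threefold $X\subseteq\PP^N_k$ is log canonical (resp.~klt).
\end{thmA}

The proof in \cite{Sat} passes, by the method of \cite{CGM}, to the generic hyperplane section, which is a surface over an imperfect field.
It then goes through the classification of dual graphs of log canonical surface singularities with arbitrary residue field, with separate arguments for rational singularities, cusps, twisted cusps, and regular and nodal elliptic singularities.
Later work in this direction (\cite[Section 3]{Xu}, \cite[Section 3]{KS}) also depends on the classification.

We use no classification, and we apply Reid's argument to the threefold itself.
This is made possible by the next theorem, which is proved in \cite[Section 4]{Sat} in an \'etale local form.

\begin{thmB}[Theorem \ref{resolution}]
A log canonical surface singularity whose residue field $\kappa$ has characteristic $p>3$ admits a log resolution on which the exceptional prime divisors $E_i$ and their intersections $E_i\cap E_j$ are smooth over $\kappa$.
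\end{thmB}

Here is the idea.
Put $r_i=\dim_\kappa H^0(E_i,\sO_{E_i})$, and let $-b_i$ be the discrepancy of $E_i$.
On the minimal resolution, adjunction gives $b_j(E_i\cdot E_j)\le 2b_ir_i$ for $i\ne j$.
Multiplying this by the same inequality with $i$ and $j$ exchanged leads to
\[
(E_i\cdot E_j)^2\le 4r_ir_j .
\]
If $\kappa$ is separably closed, then the $r_i$ are powers of $p\ge5$, and this inequality forces them to be equal.
A vanishing theorem shows that the common value is $1$.
It then remains only to look at curves of genus at most one.
Theorem B also yields the second main result of \cite{Sat}, on geometrically log canonical surfaces (Corollary \ref{geometric}).

Several ingredients are borrowed.
Smoothness of the strata as the property to aim for, and the gluing of constant functions along the exceptional curve, come from \cite{Sat}.
Localization at codimension two points is used in \cite{ST}.
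The computations with Euler characteristics on rational singularities go back to Artin \cite{Art}.
The displayed inequality is modeled on the bound $a_{ij}a_{ji}\le4$ for a Cartan matrix with a subadditive function (cf.~\cite{HPR}).
Lemmas \ref{vanishing} and \ref{genus one} are known, and we prove them so that the paper depends only on textbook material.

\begin{notation}
Schemes are Noetherian and separated, and intersections are scheme theoretic.
A \emph{curve} over a field is an integral projective scheme of dimension one.
SNC stands for simple normal crossing; the components of an SNC divisor are required to be regular, but not to be smooth over any field.
\end{notation}

\section{Preliminaries}

\subsection{Log canonical and klt singularities}

Let $X$ be an excellent normal scheme with a dualizing complex, and assume that $K_X$ is $\Q$-Cartier.
For a proper birational morphism $f:Y\to X$ with $Y$ normal and with exceptional prime divisors $E_i$, we write
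\begin{equation}\label{crepant}
K_Y+\Delta=f^*K_X,\qquad \Delta=\sum_i b_iE_i,\qquad E=\sum_iE_i .
\end{equation}
Then $X$ is \emph{log canonical} (resp.~\emph{klt}) if $b_i\le1$ (resp.~$b_i<1$) for all $f$ and $i$.
It suffices to test this on one \emph{log resolution}, that is, on one $f$ for which $Y$ is regular and the exceptional locus is an SNC divisor (\cite[Section 2.1]{Kol}).

\subsection{Surface singularities}

A \emph{surface singularity} is the spectrum $S$ of a two-dimensional excellent normal local ring $(R,\m,\kappa)$ which has a dualizing complex and is not regular.
Let $f:Y\to S$ be a resolution with reduced exceptional divisor $E=\sum_iE_i$.
Intersection numbers and Euler characteristics are computed using lengths over $R$.
We set
\[
\kappa_i=H^0(E_i,\sO_{E_i}),\qquad r_i=[\kappa_i:\kappa].
\]
We need the following standard facts (see \cite[Sections 2.2 and 10.1]{Kol}).
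\begin{enumerate}[label=(S\arabic*)]
\item\label{S1}
$E$ is connected and the matrix $(E_i\cdot E_j)$ is negative definite.
Consequently, an exceptional $\Q$-divisor $D$ with $D\cdot E_i\le0$ for all $i$ either is zero or has all its coefficients positive.
\item\label{S2}
For an exceptional divisor $Z>0$, we have $\omega_Z\cong\sO_Y(K_Y+Z)|_Z$ and $(K_Y+Z)\cdot Z=-2\chi(\sO_Z)$.
\item\label{S3}
$H^0(Y,\sO_Y)=R$, and $H^1(Y,-)$ is right exact on coherent sheaves.
\item\label{S4}
There is a resolution, the \emph{minimal} one, with $K_Y\cdot E_i\ge0$ for all $i$.
Any resolution becomes a log resolution after finitely many blow-ups, each centered at a non-regular point of the reduced exceptional divisor.
\end{enumerate}

\begin{lem}[{cf.~\cite[Theorem 10.4]{Kol}}]\label{vanishing}
Let $B$ be an exceptional $\Q$-divisor such that either $B=0$, or $B\ne E$ and every $E_i$ has coefficient in $(0,1]$.
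If a divisor $L$ on $Y$ satisfies $L\cdot E_i=(K_Y+B)\cdot E_i$ for all $i$, then $H^1(Y,\sO_Y(L))=0$.
\end{lem}

\begin{proof}
We claim that every exceptional divisor $Z>0$ has a component $E_i$ with $(B-Z)\cdot E_i>0$.
Write $Z-B=P-N$, where $P,N\ge0$ have no common component.
If $P\ne0$, then $P$ is supported in $Z$ and $(B-Z)\cdot P=N\cdot P-P^2>0$.
If $P=0$, then $Z\le B$, so $Z$ is reduced, $Z\ne E$, and $B-Z$ is effective with support $E-Z$.
Since $E$ is connected, $(B-Z)\cdot Z>0$.
This proves the claim.

For such a component, the kernel $\sO_{E_i}(L-Z+E_i)$ of $\sO_Z(L)\to\sO_{Z-E_i}(L)$ has larger degree than $\omega_{E_i}$, so its $H^1$ vanishes by duality.
By induction, $H^1(\sO_Z(L))=0$ for all $Z$, and the theorem on formal functions finishes the proof.
\end{proof}

\section{Two lemmata on curves}

In this section, $C$ is a curve over a field $k$ of characteristic $p>3$ with $H^0(C,\sO_C)=k$.

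\begin{lem}\label{genus zero}
If $k$ is separably closed, $C$ is Gorenstein and $H^1(C,\sO_C)=0$, then $C$ is smooth over $k$.
\end{lem}

\begin{proof}
A Gorenstein curve with $H^0(\sO_C)=k$ and $H^1(\sO_C)=0$ is a conic in $\PP^2_k$ (\cite[Lemma 10.6]{Kol}).
Diagonalize its equation.
Every element of $k$ is a square, so a form of rank at most two is a product of linear forms.
As $C$ is integral, the rank is three.
\end{proof}

The next lemma is an instance of Tate's theory of genus change (\cite{Tat}; see also \cite{PW}), and the proof is a variant of his.

\begin{lem}\label{genus one}
If $C$ is regular and $\chi(\sO_C)\ge0$, then $C$ is smooth over $k$.
\end{lem}

\begin{proof}
It is enough to show that $C_\ell=C\times_k\ell$ is regular when $\ell=k(\alpha)$ with $\alpha\notin k$ and $\alpha^p\in k$.
Indeed, $C_\ell$ then satisfies the same hypotheses over $\ell$, so by induction $C$ stays regular under every finite purely inseparable extension.

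Since $C$ is normal, $k$ is algebraically closed in its function field, and hence $C_\ell$ is integral.
Let $D$ be the normalization of $C_\ell$, and let $h$ be the degree of the field $H^0(D,\sO_D)$ over $k$.
Let $A\subseteq B$ be the local rings of $C$ and $D$ at corresponding closed points.
The local ring of $C_\ell$ there is $A[\alpha]$, and, computing over $k$, we have
\begin{equation}\label{upper}
\dim_k(B/A[\alpha])\le\chi(\sO_D)-\chi(\sO_{C_\ell})\le h .
\end{equation}

Now $A\subseteq B$ is a finite purely inseparable extension of discrete valuation rings of degree $p$.
Thus $B=A[z]$ with $z^p\in A$, where $z$ is a uniformizer if the ramification index is $p$, and a lift of a generator of the residue field extension otherwise.
Let $\partial=d/dz$, an $A$-derivation of $B$, and let $M$ be the matrix over $A$ that expresses $1,\alpha,\dots,\alpha^{p-1}$ in the basis $1,z,\dots,z^{p-1}$.
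For any $u\in B$, the chain rule and row operations give the Wronskian
\[
\det\bigl(\partial^i(u^j)\bigr)_{0\le i,j<p}=(\partial u)^{p(p-1)/2}\prod_{i=0}^{p-1}i!\,.
\]
Comparing $u=\alpha$ with $u=z$, we get $\det M=(\partial\alpha)^{p(p-1)/2}$.
Therefore
\[
\dim_k(B/A[\alpha])=\dim_k\bigl(A/(\det M)\bigr)
=\frac1p\dim_k\bigl(B/(\det M)\bigr)
=\frac{p-1}{2}\dim_k\bigl(B/(\partial\alpha)\bigr).
\]
Since $B/(\partial\alpha)$ is a vector space over $H^0(D,\sO_D)$ and $p\ge5$, this number is either zero or at least $2h$.
By \eqref{upper} it is zero, and so $C_\ell=D$.
\end{proof}

\section{Resolutions of log canonical surface singularities}

Throughout this section, $S=\Spec R$ is a log canonical surface singularity whose residue field $\kappa$ has characteristic $p>3$.
We use the notation \eqref{crepant}.

\subsection{A bound for intersection numbers}

\begin{lem}\label{choice}
There is a resolution $f:Y\to S$ of one of the following two types.
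\begin{enumerate}[label=\textup{(\Roman*)}]
\item $K_Y\cdot E_i\ge0$ for all $i$, and $H^1(Y,\sO_Y)=0$.
\item $\Delta=E$, the divisor $E$ is SNC, and $H^1(Y,\sO_Y(-E))=0$.
\end{enumerate}
For either type, $\Delta=0$ or $0<b_i\le1$ for all $i$.
\end{lem}

\begin{proof}
By \ref{S1}, the last assertion holds on any resolution with $K_Y\cdot E_i\ge0$ for all $i$, and it is trivial for type (II).
Start with the minimal resolution.
If $\Delta\ne E$, it is of type (I) by Lemma \ref{vanishing} with $L=0$ and $B=\Delta$.

Suppose that $\Delta=E$.
If we blow up a point at which $E$ has multiplicity $\mu\ge2$, the new curve has coefficient $\mu-1$, which must be $1$ because $S$ is log canonical.
So the equality $\Delta=E$ persists, and by \ref{S4} we can make $E$ SNC.
Now apply Lemma \ref{vanishing} with $L=-E$ and $B=0$.
\end{proof}

\begin{lem}\label{bound}
On a resolution of type \textup{(I)} or \textup{(II)}, we have $E_i\cdot E_j\le4r_i$ for $i\ne j$.
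\end{lem}

\begin{proof}
Substituting $E_i^2=-2\chi(\sO_{E_i})-K_Y\cdot E_i$ into $(K_Y+\Delta)\cdot E_i=0$, we obtain
\begin{equation}\label{subadditive}
\sum_{j\ne i}b_j(E_i\cdot E_j)=2b_i\chi(\sO_{E_i})-(1-b_i)(K_Y\cdot E_i)\le2b_ir_i .
\end{equation}
Fix $i\ne j$ with $m=E_i\cdot E_j>0$.
If $\Delta\ne0$, we multiply $b_jm\le2b_ir_i$ by $b_im\le2b_jr_j$ and cancel $b_ib_j$ to get
\[
m^2\le4r_ir_j .
\]
If $\Delta=0$, then $-E_i^2=2\chi(\sO_{E_i})\le2r_i$ for all $i$, and the same bound follows from negative definiteness.
Finally, $m$ is the dimension over $\kappa$ of the nonzero $\kappa_j$-algebra $H^0(\sO_{E_i\cap E_j})$.
Hence $r_j\le m$, and $m\le4r_i$.
\end{proof}

\subsection{Smoothness of the strata}

\begin{prop}\label{separably closed}
Assume that $\kappa$ is separably closed, and let $f$ be of type \textup{(I)} or \textup{(II)}.
Then $E$ is SNC, its components are smooth over $\kappa$, and they meet only at $\kappa$-rational points.
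\end{prop}

\begin{proof}
A finite extension of $\kappa$ has $p$-power degree and a unique $\kappa$-embedding into $\overline\kappa$.
We regard all such extensions as subfields of $\overline\kappa$.

\smallskip
\textbf{Step 1.} \emph{The fields $\kappa_i$ coincide.}
If $P\in E_i\cap E_j$ with $i\ne j$, then $\kappa_i\subseteq\kappa(P)$, and Lemma \ref{bound} gives
\[
[\kappa(P):\kappa_i]\le(E_i\cdot E_j)/r_i\le4<p .
\]
So $\kappa(P)=\kappa_i$, and by symmetry $\kappa(P)=\kappa_j$.
As $E$ is connected, all the $\kappa_i$ and all these $\kappa(P)$ are one field $\lambda$.

\smallskip
\textbf{Step 2.} \emph{We have $\lambda=\kappa$.}
For type (I), put $\mathcal F=\sO_Y/\m\sO_Y$.
Both $\m\sO_Y$ and $\mathcal F$ are quotients of finite sums of copies of $\sO_Y$, so their $H^1$ vanish by \ref{S3}.
Thus $H^0(\mathcal F)$ is a nonzero quotient of $R$ killed by $\m$, and $\chi(\mathcal F)=1$.
On the other hand, $\mathcal F$ has a finite filtration in which each quotient is a coherent sheaf on some $E_i$.
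The cohomology groups of these quotients are $\lambda$-vector spaces, so $[\lambda:\kappa]$ divides $\chi(\mathcal F)=1$.

For type (II), the map $R\to H^0(\sO_E)$ is surjective, so $H^0(\sO_E)=\kappa$.
An element of $\lambda$ defines a function on every $E_i$, and these functions agree at the intersection points.
Since $E$ is SNC, they glue to a function on $E$.
Hence $\lambda=\kappa$.

\smallskip
\textbf{Step 3.} \emph{The $E_i$ are smooth and $E$ is SNC.}
For type (II), each $E_i$ is regular, and $\chi(\sO_{E_i})\ge0$ by the equality in \eqref{subadditive}.
So Lemma \ref{genus one} applies.

For type (I), \ref{S3} gives $H^1(\sO_Z)=0$ for every exceptional divisor $Z>0$.
In particular $\chi(\sO_{E_i})=1$, and $E_i$ is smooth by Lemma \ref{genus zero}.
If $Z$ is a sum of $s$ distinct components, then by \ref{S2}
\[
1\le\chi(\sO_Z)=s-\sum_{i<j,\ E_i+E_j\le Z}E_i\cdot E_j .
\]
The case $s=2$ shows that the components meet transversally, and the case $s=3$ shows that no three of them have a common point.
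\end{proof}

\begin{thm}\label{resolution}
The singularity $S$ has a log resolution whose exceptional prime divisors and their pairwise intersections are smooth over $\kappa$.
\end{thm}

\begin{proof}
Take $f:Y\to S$ as in Lemma \ref{choice}, and let $Y'\to Y$ be the blow-up of the finitely many non-regular points of $E$.
Let $A$ be the strict transform of $E$, and let $B$ be the exceptional divisor of $Y'\to Y$.
It suffices to show that $A$, $B$ and $A\cap B$ are smooth over $\kappa$, for then $Y'\to S$ is the required resolution.

Smoothness can be checked over the separable closure of $\kappa$, which is the residue field of the strict henselization $R^{\mathrm{sh}}$.
Base change to $R^{\mathrm{sh}}$ is a limit of \'etale base changes.
It therefore commutes with cohomology, with canonical divisors and with the blow-up above, and it preserves regularity, reducedness and the SNC property.
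In particular, $\Spec R^{\mathrm{sh}}$ is a log canonical surface singularity and $f$ keeps its type.
So we may assume that $\kappa$ is separably closed.
By Proposition \ref{separably closed}, $A$ is then the disjoint union of the smooth curves $E_i$, the divisor $B$ is a disjoint union of copies of $\PP^1_\kappa$, and $A\cap B$ consists of reduced $\kappa$-rational points.
\end{proof}

The following consequence is not needed for Theorem A.

\begin{cor}[\cite{Sat}]\label{geometric}
Let $X$ be a geometrically normal surface over a field $k$ of characteristic $p>3$.
Assume that, at each non-smooth point, $X$ is log canonical (resp.~klt) and the residue field is separable over $k$.
Then $X\times_k\ell$ is log canonical (resp.~klt) for every field extension $\ell$ of $k$.
\end{cor}

\begin{proof}
The non-smooth points are finite in number, and they are non-regular because their residue fields are separable.
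Resolving them by Theorem \ref{resolution}, we get a log resolution $Y\to X$ on which all $E_i$ and $E_i\cap E_j$ are smooth over $k$.
The surface $Y$ is smooth along the smooth Cartier divisors $E_i$, hence everywhere.
Its base change is thus a log resolution of $X\times_k\ell$ with the same coefficients $b_i$.
\end{proof}

\section{The Bertini theorem for threefolds}

\begin{thm}\label{bertini}
Let $k$ be an algebraically closed field of characteristic $p>3$.
A general hyperplane section $H$ of a log canonical (resp.~klt) normal quasi-projective threefold $X\subseteq\PP^N_k$ is log canonical (resp.~klt).
\end{thm}

\begin{proof}
A general hyperplane avoids any given finite set, so we are free to remove finitely many closed points from $X$.
Since $X$ is normal, we may therefore assume that it is Cohen--Macaulay and that its reduced singular locus $C$ is smooth of pure dimension one, or empty.

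Apply Theorem \ref{resolution} to $\Spec\sO_{X,\eta}$ for each generic point $\eta$ of $C$.
The resulting resolution is an isomorphism over the punctured spectrum.
Hence it extends to a proper birational morphism over a neighborhood of $\eta$ which is an isomorphism away from the closure of $\eta$.
After removing finitely many points from $X$, these morphisms and the identity of $X\setminus C$ glue to a proper birational morphism $f:Y\to X$.
The following conditions hold over $X\setminus C$ and over the generic points of $C$:
\begin{enumerate}[label=(\alph*)]
\item $Y$ is regular, and the support of $f^{-1}(C)$ is a union of prime divisors $E_i$, no three of which meet;
\item the morphisms $E_i\to C$ and $E_i\cap E_j\to C$ $(i\ne j)$ are smooth of relative dimension one and zero, respectively.
\end{enumerate}
As $f$ is proper, they hold everywhere once we remove finitely many more points.

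By the classical Bertini theorem for $X\setminus C$ and for $C$, the surface $H\setminus C$ is smooth and $\Gamma=H\cap C$ is a finite set of reduced points.
Being Cohen--Macaulay with isolated singularities, $H$ is normal.
Let $H'=Y\times_XH$ be the Cartier divisor $f^*H$, let $g:H'\to H$ be the projection, and put $F_i=E_i\cap H'$.
By (b),
\[
F_i=E_i\times_C\Gamma
\qquad\text{and}\qquad
F_i\cap F_j=(E_i\cap E_j)\times_C\Gamma
\]
are smooth over $k$, of dimension one and zero respectively when nonempty.
The surface $H'$ is smooth along the smooth Cartier divisors $F_i$, and elsewhere it is isomorphic to $H\setminus C$.
Thus $g$ is a log resolution with reduced exceptional divisor $\sum_iF_i$.

The adjunction formula $K_H\sim_\Q(K_X+H)|_H$ holds on $H\setminus\Gamma$, and hence on the normal surface $H$.
In particular, $K_H$ is $\Q$-Cartier.
Restricting $K_Y+H'+\sum_ib_iE_i=f^*(K_X+H)$ to $H'$, we obtain
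\[
K_{H'}+\sum_ib_iF_i\sim_\Q g^*K_H .
\]
By negative definiteness, $\sum_ib_iF_i$ is the divisor that \eqref{crepant} attaches to $g$.
Since $b_i\le1$ (resp.~$b_i<1$) for all $i$, the surface $H$ is log canonical (resp.~klt).
\end{proof}

\end{document}
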